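# A parabola without the canonical base property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrushovski, Palacín and Pillay constructed an $\aleph_1$-categorical theory in which the canonical base property and its group version both fail. We give a short proof of their theorem. One type witnesses both failures: the limit of the integer points $(n,n^2)$ in the plane over the dual numbers. The proof computes no Morley ranks and uses neither forking calculus nor the theory of stable groups.

## 1. The theorem and its earlier proofs

Let $R=\mathbb C[\varepsilon]=\mathbb C\oplus\mathbb C\varepsilon$, with $\varepsilon^2=0$, be the ring of dual numbers in the language of rings. Put
$$P=\mathbb C\varepsilon=\{x\in R:x^2=0\}.$$
We prove the main theorem of [HPP] in the following form.

**Theorem.**

1. *$\mathrm{Th}(R)$ is $\aleph_1$-categorical and has finite Morley rank.*
2. *Some stationary type in the group $(R^2,+)$ has trivial stabilizer and is not almost internal to $P$.*
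3. *There are $c,e\in R^2$ such that $\mathrm{tp}(c/e)$ is stationary with canonical base $e$, while $\mathrm{tp}(e/c)$ is stationary and not almost internal to $P$. Thus the canonical base property (CBP) fails.*

Section 3 contains the whole proof. Section 4 checks that the method also gives Theorems 3.6 and 3.7 of [HPP] for their exact language and tuple. The other result of [HPP], that rigidity of Galois groups implies the CBP, is independent of the counterexample and is not treated here.

### Earlier proofs

The proof in [HPP] first obtains automorphisms from derivations. It then proves a five-part lemma on Morley rank and independence, and identifies a canonical base, up to interalgebraicity, by two claims about a Morley sequence. The group version takes a separate two-stage stabilizer computation.

Loesch [L1] recast the example as a ring. In [L2, Remark 4.2] he derives the failure of the CBP from the graph of squaring. That deduction is short, but it rests on his results on coset-free types, a stabilizer lemma of Ziegler, and Chatzidakis's theorem [Ch] that the CBP implies transfer of internality to quotients. Blossier and Jimenez [BJ] constructed CM-trivial examples from Baudisch's Lie algebra.

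The shortest earlier route I know is that of Loesch and Palacín [LP, Proposition 2.6 and Theorem 4.2]. They show that under the CBP a connected ring is almost internal modulo its annihilator. This uses generic types of connected groups and quotes [P2, Lemma 2.6] for the canonical parameter of a connected subgroup. The contradiction then comes from derivations, or from the theorem of Podewski and Reineke [PR] that $R$ is $\aleph_1$-categorical but not almost strongly minimal.

### What is new

These proofs start from generic elements of the structure, and so must establish or quote facts about genericity and independence. We instead write down a complete global type directly, as the limit of the points $(n,n^2)$. Automorphisms fix the integers, so this type is visibly invariant. Its stabilizer is read off from one linear equation. These two observations give stationarity and the exact canonical base, with no analysis of rank or independence in $R$.

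In addition, one elementary lemma supplies both categoricity and non-internality. We therefore need neither [PR], nor the Baldwin–Lachlan criterion, nor the extension theorem for derivations.

Several ingredients are borrowed. Lemma 1 is the square-zero case of Cohen's theorem on coefficient fields [Co], with the classical proof. The automorphisms it produces are those that [HPP] obtain from derivations. Translating a type with small stabilizer to produce a canonical base is an idea from [P2] and [PZ]. Loesch uses elements of $\mathbb C\subset R$ in [L1], and the parabola in [L2].

## 2. Definitions

"Definable" allows parameters, and $\mathrm{tp}$ and $\mathrm{acl}$ refer to the ring $R$. The operations of $R$ are polynomial in the two complex coordinates. Hence:

> $(*)$ A subset of $R^n$ definable in $R$ is definable in the field $\mathbb C$ as a subset of $\mathbb C^{2n}$, over the coordinates of its parameters.

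Since the field $\mathbb C$ is saturated and strongly minimal, $R$ is saturated and of finite Morley rank, and $P$ is strongly minimal.

A *global type* is a complete type over $R$, regarded as an ultrafilter of definable sets. We use the standard descriptions of the notions in the theorem [P1].

- The stationary types over a finite tuple $e$ are the restrictions $\mathbf p|e$ of the global types $\mathbf p$ fixed by $\mathrm{Aut}(R/e)$. The type $\mathbf p$ is the nonforking extension of $\mathbf p|e$.
- The tuple $e$ is the *canonical base* of this type if the automorphisms fixing $\mathbf p$ are exactly those fixing $e$.
- Its *stabilizer* in $(R^n,+)$ is $\{g:g+\mathbf p=\mathbf p\}$, where $g+\mathbf p=\{g+X:X\in\mathbf p\}$.
- A definable set is *almost internal* to $P$ if, for some finite $B\subset R$, all its points are algebraic over $B\cup P$. A stationary type is almost internal to $P$ if its global nonforking extension contains such a set.

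The CBP says that $\mathrm{stp}(e/c)$ is almost internal to $P$ whenever $\mathrm{tp}(c/e)$ is stationary with canonical base $e$. This is Definition 1.9 of [HPP]. Allowing all types of $U$-rank one in place of $P$ gives the same property, because in an $\aleph_1$-categorical theory they are all nonorthogonal to $P$.

## 3. The proof

For $x=u+v\varepsilon$, write $\bar x=u$. Subfields of a ring are required to contain its identity.

**Lemma 1.** *Let $A$ be a commutative ring with a maximal ideal $\mathfrak m$ such that $\mathfrak m^2=0$. Every subfield of $A$ of characteristic zero lies in a subfield $F$ with $A=F\oplus\mathfrak m$.*

*Proof.* Since $\mathfrak m^2=0$, every element outside $\mathfrak m$ is a unit. By Zorn's lemma, extend the given subfield to a maximal subfield $F$. Clearly $F\cap\mathfrak m=0$. Let $x\in A$.

If $f(x)\notin\mathfrak m$ for all nonzero $f\in F[X]$, then $F(x)$ is a subfield of $A$, so $x\in F$.

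Otherwise $f(x)\in\mathfrak m$ for some irreducible $f$. As $f$ and $f'$ are coprime, $f'(x)$ is a unit. Put $y=x-f(x)/f'(x)$. Taylor's formula and $\mathfrak m^2=0$ give $f(y)=0$. Thus $F[y]$ is a field, so $y\in F$ and $x\in F+\mathfrak m$. ∎

**Proof of (1).** Finite rank was noted in Section 2. Let $A\equiv R$ have cardinality $\aleph_1$. Then $A$ contains $\mathbb Q$, and $\{x:x^2=0\}$ is a nonzero principal ideal $\eta A$ whose quotient is an algebraically closed field. Lemma 1 gives
$$A=F\oplus\eta A=F\oplus\eta F\cong F[X]/(X^2).$$
Here $F$ is algebraically closed, of characteristic zero and of cardinality $\aleph_1$. By Steinitz's theorem, there is only one such field up to isomorphism. ∎

**Lemma 2.**

(i) *For every subfield $E$ of $R$, some automorphism of $R$ fixes $P$ pointwise and sends $\bar x$ to $x$ for all $x\in E$.*

(ii) *For every finite $B\subset R$, the set $\mathbb C\cap\mathrm{acl}(B\cup P)$ is countable.*

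*Proof.* (i) By Lemma 1, extend $E$ to a subfield $F$ with $R=F\oplus P$. Let $s:\mathbb C\to F$ be the inverse of the isomorphism $x\mapsto\bar x$. Since $s(u)\varepsilon=u\varepsilon$, the bijection $u+v\varepsilon\mapsto s(u)+v\varepsilon$ is a ring automorphism. It has the required properties.

(ii) Choose a countable algebraically closed $k\subset\mathbb C$ with $B\subseteq k+P$, and let $t\in\mathbb C\setminus k$. Every nonzero polynomial over $k$ takes a unit value at $t+\varepsilon$, so $k(t+\varepsilon)$ is a subfield of $R$. By (i), some automorphism $\sigma$ fixes $k+P$ pointwise and sends $t$ to $t+\varepsilon$. The elements $\sigma^n(t)=t+n\varepsilon$ are distinct, so $t\notin\mathrm{acl}(B\cup P)$. ∎

**Proof of (2).** For definable $X\subseteq R^2$, the set $\{t\in\mathbb C:(t,t^2)\in X\}$ is definable in the field $\mathbb C$ by $(*)$. It is therefore finite or cofinite. So
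$$\mathbf q=\{X:\ (t,t^2)\in X\text{ for all but finitely many }t\in\mathbb C\}$$
is a global type. It has three properties.

**(a)** *Every automorphism fixes $\mathbf q$.* A definable set belongs to $\mathbf q$ exactly when it contains infinitely many of the points $(n,n^2)$ with $n\in\mathbb Z$. Automorphisms fix these points.

**(b)** *The stabilizer of $\mathbf q$ is trivial.* The parabola $y=x^2$ belongs to $\mathbf q$. So if $(g,h)+\mathbf q=\mathbf q$, then for all but finitely many $t\in\mathbb C$,
$$h+t^2=(g+t)^2,\qquad\text{that is,}\qquad 2gt=h-g^2.$$
Subtracting the equations for two values of $t$ gives $g=0$, and then $h=0$.

**(c)** *No set in $\mathbf q$ is almost internal to $P$.* Such a set contains uncountably many points of $\mathbb C^2$, so Lemma 2(ii) applies.

Thus $\mathbf q|\emptyset$ is the required type. ∎

**Proof of (3).** Choose algebraically independent $a,b,t\in\mathbb C$, and put
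$$e=(a,b),\qquad c=e+(t,t^2).$$
The field $\mathbb Q(c,t)=\mathbb Q(e,t)$ has transcendence degree three. Hence $t$ is transcendental over each of $\mathbb Q(e)$ and $\mathbb Q(c)$, and lies in every cofinite subset of $\mathbb C$ defined over either field. By $(*)$, the point $c-e=(t,t^2)$ realizes both $\mathbf q|e$ and $\mathbf q|c$. In other words,
$$\mathrm{tp}(c/e)=(e+\mathbf q)|e,\qquad \mathrm{tp}(e/c)=(c-\mathbf q)|c,$$
where $c-\mathbf q=\{c-X:X\in\mathbf q\}$. Both types are stationary by (a).

By (a) again, an automorphism $\sigma$ sends $e+\mathbf q$ to $\sigma(e)+\mathbf q$. By (b), this equals $e+\mathbf q$ exactly when $\sigma(e)=e$. So $e$ is the canonical base of $\mathrm{tp}(c/e)$.

If a set $c-X$ with $X\in\mathbf q$ were almost internal to $P$, then $X$ would be too, contrary to (c). So $\mathrm{tp}(e/c)$ is not almost internal to $P$. ∎

This completes the proof of the theorem.

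## 4. The original language and configuration

The two-sorted structure of [HPP] has a field sort and a sort $S=\mathbb C^2$. It carries the projection from $S$ to the field and the translation action of the field on the fibres. It also has a predicate for the tangent bundle of each irreducible variety $W$ over $\mathbb Q^{\mathrm{alg}}$.

Identify $S$ with $R$, and identify the field sort with $P$ by $v\mapsto v\varepsilon$. The projection becomes multiplication by $\varepsilon$, the action becomes addition, and the field product becomes $(\varepsilon x,\varepsilon y)\mapsto\varepsilon xy$. By Taylor's formula, the tangent bundle of $W$ is $W(R)$. The sets $W(R)$ include the graphs of the ring operations and the singletons of algebraic numbers. So the structure is $R$ with $\varepsilon$ and the algebraic numbers named (compare [L1, Section 3]).

These constants do not affect Section 3. In the proof of (1), start from the named copy of $\mathbb Q^{\mathrm{alg}}$. The automorphism in Lemma 2(i) fixes the constants whenever $E\supseteq\mathbb Q^{\mathrm{alg}}$. We now work in this language.

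**Proposition** ([HPP, Theorems 3.6 and 3.7]). *Let $a,b,c,d\in R$ satisfy $ac+bd=1$, with $\bar a,\bar b,\bar c$ algebraically independent.*

(i) *The type $\mathrm{tp}(c,d/a,b)$ is stationary with canonical base $(a,b)$. The type $\mathrm{tp}(a,b/c,d)$ is stationary and not almost internal to $P$.*

(ii) *The type $\mathrm{tp}(a,b,c,d)$ is stationary, has trivial stabilizer in $(R^4,+)$, and is not almost internal to $P$.*

*Proof.* Applying Lemma 2(i) to the subfield $\mathbb Q^{\mathrm{alg}}(a,b,c)$, which contains $d$, we may assume that $a,b,c,d\in\mathbb C$.

Let $V\subseteq\mathbb C^n$ be an irreducible variety of positive dimension. Suppose it is defined over a finitely generated field $k$ and that $V(k)$ is Zariski dense in $V$. For definable $X\subseteq R^n$, the set $X\cap V$ is constructible by $(*)$. Hence
$$\mathbf p_V=\{X:X\cap V\text{ is Zariski dense in }V\}$$
is a global type. It behaves just as $\mathbf q$ does.

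- It is fixed by $\mathrm{Aut}(R/k)$, because density can be tested on $V(k)$.
- By $(*)$, every point of $V$ of transcendence degree $\dim V$ over $k$ realizes $\mathbf p_V|k$.
- By Lemma 2(ii), it contains no almost internal set.
- If it contains the zero set of a polynomial $f_0+f_1\varepsilon$, with $f_0,f_1$ over $\mathbb C$, then $f_0$ and $f_1$ vanish on all of $V$.

(i) Take for $V$ the line $ax+by=1$, over $k=\mathbb Q(a,b)$. Then $(c,d)$ realizes $\mathbf p_V|k$. If $\sigma$ fixes $\mathbf p_V$, then $\sigma(a)x+\sigma(b)y=1$ holds on $V$. Evaluating at $(1/a,0)$ and $(0,1/b)$ gives $\sigma(a)=a$ and $\sigma(b)=b$. So $(a,b)$ is the canonical base.

Symmetrically, $(a,b)$ realizes $\mathbf p_{V'}|\mathbb Q(c,d)$, where $V'$ is the line $cx+dy=1$. This type is stationary and not almost internal to $P$.

(ii) Take for $V$ the quadric $x_1x_3+x_2x_4=1$, over $k=\mathbb Q$. Solving for $x_4$ shows that its rational points are dense. The tuple $(a,b,c,d)$ realizes $\mathbf p_V|\emptyset$, which is stationary and not almost internal to $P$. If $g\in R^4$ stabilizes $\mathbf p_V$, then
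$$g_3x_1+g_4x_2+g_1x_3+g_2x_4+(g_1g_3+g_2g_4)$$
vanishes on $V$. Since $V$ lies in no affine hyperplane, both complex components of this polynomial are zero. Hence $g=0$. ∎
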